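\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=2.5cm, right=2.5cm, top=3.0cm, bottom=3.0cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[Twisted eigenvalues of nonlocal operators]{The Isoperimetric Problem for Twisted Eigenvalues of Fractional Laplacians and Riesz Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isoperimetric problem for the first twisted (mean-zero) eigenvalue of $(-\Delta)^s$ on open subsets of $\R^n$, in \textit{every} dimension and for \textit{every} nonzero order $-n/2<s<1$. At fixed volume, the infimum is the first eigenvalue of a ball of half the volume. It is approached by two equal balls moving apart and is never attained. We also find the exact leading cost of confining the set to a large diameter. When the constraint is replaced by a penalty on the mean and $2s\leq n$, one ball is the unique minimizer up to a critical weight, beyond which the infimum saturates at the two-ball value. These are the nonlocal counterparts of theorems of Freitas and Henrot (2004) and of Brandolini, Freitas, Nitsch and Trombetti (2011). The proofs combine a nodal decomposition with a superadditivity property of the resolvent of a ball as a function of its volume; no formula for the eigenfunctions is needed. A special case is the optimal lower bound for the sloshing frequency of a half-space with an aperture of given area.
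\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the lowest eigenvalue of a nonlocal operator on functions of mean zero. Such functions change sign, so symmetrization does not lead to a single ball. It leads to two balls, and one must decide how the volume is best divided between them. For the Laplacian this was decided by means of the radial differential equation, which has no useful analogue for fractional powers. We show that scaling and a spectral gap are enough. We first describe what is known.

\subsection{Historical aspects}

In their study of constant mean curvature surfaces, Barbosa and B\'erard \cite{BB} introduced the \textit{twisted eigenvalue}
$$\lambda^T(\Omega)=\inf\left\{\frac{\int_\Omega|\nabla u|^2\dd x}{\int_\Omega u^2\dd x}:\ u\in H_0^1(\Omega)\setminus\{0\},\ \int_\Omega u\dd x=0\right\},$$
which lies between the first two Dirichlet eigenvalues. Freitas and Henrot \cite{FH} proved that two equal balls minimize $\lambda^T$ at fixed volume, thereby strengthening the Krahn--Szeg\H o inequality for the second eigenvalue. They rearranged the positive and negative parts of an eigenfunction separately and analyzed the resulting two-ball problem with Bessel functions. This strategy goes back to the work of Talenti \cite{Talenti}, Nadirashvili \cite{Nad} and Ashbaugh and Benguria \cite{AB} on clamped plates.

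Brandolini, Freitas, Nitsch and Trombetti \cite{BFNT} replaced the constraint by a penalty $\alpha(\int_\Omega u)^2$ and discovered a \textit{saturation phenomenon}: the optimal set is one ball for small $\alpha$ and jumps to two equal balls at a critical value. Later work treats nonlinear \cite{CHP}, anisotropic \cite{Pis}, weighted \cite{BHMP} and Riemannian \cite{KK} versions, and more general constraints \cite{SZ}. In all these papers the principal part is a differential operator.

For nonlocal principal parts, the Faber--Krahn inequality follows from classical rearrangement theorems \cite{AL,FS,LL}. The Krahn--Szeg\H o inequality is due to Brasco and Parini \cite{BP} for the fractional Laplacian and to Rozenblum, Ruzhansky and Suragan \cite{RRS} for Riesz potentials. There, each nodal part of the second eigenfunction is a subsolution of the eigenvalue equation, so the Faber--Krahn inequality can be applied to the smaller one. This argument breaks down for the twisted problem, because the Lagrange multiplier of the constraint has the wrong sign on one of the two parts. Nor can local isoperimetric results be expected to carry over automatically: Bobkov and Parini \cite{BoP} recently disproved the fractional Szeg\H o--Weinberger inequality. To our knowledge, the nonlocal analogues of the theorems in \cite{FH} and \cite{BFNT} have remained open.

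\subsection{Main results}

Throughout the paper,
$$n\geq 1,\qquad s\in\left(-\frac n2,0\right)\cup(0,1),\qquad \theta\coloneqq\frac{2|s|}{n}.$$
The set $\Omega\subset\R^n$ is nonempty, open and of finite measure, $\Omega^\star$ is a ball of the same volume, and all functions are real. The quadratic form of $(-\Delta)^s$ is $\cE_s(u)=\int_{\R^n}|\xi|^{2s}|\widehat u|^2\dd\xi$, that is,
\begin{equation}\label{kernel}
\cE_s(u)=\begin{dcases}\frac{C_{n,s}}{2}\iint\frac{(u(x)-u(x'))^2}{|x-x'|^{n+2s}}\dd x\dd x'&\text{if } s>0,\\ C_{n,s}\iint\frac{u(x)u(x')}{|x-x'|^{n+2s}}\dd x\dd x'&\text{if } s<0,\end{dcases}\qquad C_{n,s}=\frac{4^s\,\Gamma(\frac n2+s)}{\pi^{n/2}|\Gamma(-s)|}.
\end{equation}
Let $X(\Omega)$ consist of the functions that vanish a.e.\ outside $\Omega$ and belong to $H^s(\R^n)$ if $s>0$, or to $L^2(\R^n)$ if $s<0$. To treat both signs at once, we set
$$\big(\cN(u),\cD(u)\big)\coloneqq\begin{cases}\big(\cE_s(u),\|u\|_2^2\big)&\text{if } s>0,\\ \big(\|u\|_2^2,\cE_s(u)\big)&\text{if } s<0.\end{cases}$$
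For $\alpha\geq0$ we define
\begin{equation}\label{def}
\lambda_s(\Omega,\alpha)\coloneqq\inf_{0\neq u\in X(\Omega)}\frac{\cN(u)+\alpha\left(\int u\right)^2}{\cD(u)},\qquad \lambda_s^T(\Omega)\coloneqq\inf_{\substack{0\neq u\in X(\Omega)\\ \int u=0}}\frac{\cN(u)}{\cD(u)},
\end{equation}
and $\lambda_s(\Omega)\coloneqq\lambda_s(\Omega,0)$. For $s>0$, $\lambda_s(\Omega)$ is the first Dirichlet eigenvalue of the restricted fractional Laplacian. For $s<0$, it is the reciprocal of the largest eigenvalue of the Riesz potential operator on $\Omega$. Our lower bounds hold a fortiori if $X(\Omega)$ is replaced by the closure of $C_c^\infty(\Omega)$.

Given a volume $V>0$, let $\Omega_L$ be the union of two disjoint balls of volume $V/2$ whose centers are at distance $L$.

\begin{theorem}\label{th-twisted}{\rm(\textbf{Twisted eigenvalues})}
For every $n$, $s$ and $\Omega$ as above,
\begin{equation}\label{main}
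\lambda_s^T(\Omega)>2^{\theta}\lambda_s(\Omega^\star).
\end{equation}
The bound is optimal: if $V=|\Omega|$, then $\lambda_s^T(\Omega_L)\to2^{\theta}\lambda_s(\Omega^\star)$ as $L\to\infty$.
\end{theorem}

The right-hand side of \eqref{main} is the first eigenvalue of a ball of volume $|\Omega|/2$. Since $\lambda_s^T(\Omega)$ does not exceed the second eigenvalue, the theorem strengthens the linear Krahn--Szeg\H o inequalities of \cite{BP,RRS}. The constant is optimal among connected sets too, because joining the two balls by a thin tube does not increase $\lambda_s^T$.

The case $n=2$, $s=-1/2$ is the \textit{ice-fishing problem}. A half-space of liquid is covered by a rigid lid with an aperture $\Omega$, and $\lambda_{-1/2}^T(\Omega)$ is its lowest sloshing eigenvalue, the constraint being the conservation of mass; see Henrici, Troesch and Wuytack \cite{HTW}. If $\mathbb D$ is the unit disc, \eqref{main} becomes the sharp estimate
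$$\lambda_{-1/2}^T(\Omega)\sqrt{|\Omega|}>\sqrt{2\pi}\,\lambda_{-1/2}(\mathbb D).$$

Our second result describes the passage from one ball to two. We write $s_+=\max(s,0)$.

\begin{theorem}\label{th-saturation}{\rm(\textbf{Saturation})}
Assume that $2s\leq n$. There exists $\alpha_{n,s}\in(0,\infty)$, given by \eqref{threshold}, with the following properties.
\begin{itemize}
\item[(i)] {\rm Small weights:} if $0\leq\alpha|\Omega|^{1+2s_+/n}\leq\alpha_{n,s}$, then
$$\lambda_s(\Omega,\alpha)\geq\lambda_s(\Omega^\star,\alpha),$$
with equality if and only if $\Omega$ is a ball up to a null set.
\item[(ii)] {\rm Large weights:} if $\alpha|\Omega|^{1+2s_+/n}>\alpha_{n,s}$, then
$$\lambda_s(\Omega,\alpha)>2^\theta\lambda_s(\Omega^\star),$$
and, for $V=|\Omega|$, one has $\lambda_s(\Omega_L,\alpha)\to2^\theta\lambda_s(\Omega^\star)$ as $L\to\infty$.
\end{itemize}
At the critical weight the two lower bounds coincide.
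\end{theorem}

Thus a minimizer exists precisely up to the critical weight, whereas in the local problem one exists for all weights. The assumption $2s\leq n$ is automatic for $n\geq2$. We do not prove Theorem \ref{th-saturation} in the remaining case $n=1$, $1/2<s<1$; see Remark \ref{rem-one}. Theorems \ref{th-twisted} and \ref{th-diameter} do include this case.

Since the infimum in Theorem \ref{th-twisted} is reached only at infinity, we finally determine how much is lost when the set is confined.

\begin{theorem}\label{th-diameter}{\rm(\textbf{Sets of bounded diameter})}
Let $B$ be a ball of volume $V/2$, let $\phi\geq0$ be its first eigenfunction with $\|\phi\|_2=1$, and put
$$\ell(d)\coloneqq\inf\{\lambda_s^T(\Omega):|\Omega|=V,\ {\rm diam}\,\Omega\leq d\}.$$
Then
$$\lim_{d\to\infty}d^{\,n+2s}\big(\ell(d)-\lambda_s(B)\big)=C_{n,s}\left(\int\phi\right)^2\cdot\begin{cases}1&\text{if } s>0,\\ \lambda_s(B)^2&\text{if } s<0.\end{cases}$$
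\end{theorem}

The proofs begin with the nodal decomposition of \cite{Talenti,FH}. The resulting two-ball problem is governed by one function $T(v)$: the resolvent of the ball of volume $v$, paired on both sides with the constant function. This is the classical secular function of a rank-one perturbation. The new point is that, when $\theta\le1$, the inequality $T(a)+T(b)\leq T(a+b)$ holds \textit{across the pole} of $T$, and holds term by term in the eigenfunction expansion. Hence neither the eigenvalues of the ball nor the coefficients of the expansion have to be computed. The one further fact we need, a sign condition on $T$, is obtained by applying the decomposition to the ball itself.

\textit{Structure of the paper.} In \S\ref{sec-2} we collect facts about the forms and about the spectrum of a ball. In \S\ref{sec-3} we reduce the problem to two balls, and in \S\ref{sec-4} we establish the properties of $T$. Theorems \ref{th-twisted}, \ref{th-saturation} and \ref{th-diameter} are proved in \S\ref{sec-5}, \S\ref{sec-6} and \S\ref{sec-7}, respectively. Appendix \ref{sec-A} contains two elementary inequalities.

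\section{Preliminaries}\label{sec-2}

A quadratic form and its symmetric bilinear form are denoted by the same letter. We write $B(v)$ for the ball of volume $v$ centered at the origin.

\subsection{Compactness and scaling}

\begin{lemma}\label{lem-compact}
The form $\cN$ makes $X(\Omega)$ a Hilbert space that embeds continuously into $L^2(\Omega)$. The form $\cD$ is positive definite and continuous along weakly convergent sequences. In particular, the infima in \eqref{def} are attained.
\end{lemma}

\begin{proof}
Write $\cD(u)=\int\omega|\widehat u|^2\dd\xi$, where $\omega=1$ if $s>0$ and $\omega=|\xi|^{2s}$ if $s<0$. In both cases $\omega$ is positive and locally integrable, and
\begin{equation}\label{split}
\cD(u)\leq\int_{|\xi|\leq R}\omega|\widehat u|^2\dd\xi+R^{-2|s|}\cN(u),\qquad \|\widehat u\|_\infty^2\leq(2\pi)^{-n}|\Omega|\,\|u\|_2^2.
\end{equation}
For $s>0$, a small $R$ gives $\|u\|_2^2\leq C\cN(u)$; for $s<0$ this inequality is trivial. If $u_j\rightharpoonup0$ in $X(\Omega)$, then $\widehat u_j\to0$ pointwise and boundedly. Dominated convergence in \eqref{split}, followed by $R\to\infty$, gives $\cD(u_j)\to0$. Since $u\mapsto\int u$ is a bounded functional, the direct method yields minimizers.
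\end{proof}

A change of variables shows that, for $t>0$,
\begin{equation}\label{scaling}
\lambda_s\big(t^{1/n}\Omega,\,t^{-1-2s_+/n}\alpha\big)=t^{-\theta}\lambda_s(\Omega,\alpha),\qquad\lambda_s^T(t^{1/n}\Omega)=t^{-\theta}\lambda_s^T(\Omega).
\end{equation}

\subsection{Rearrangement and interaction}

For $z>0$ put $Q_z\coloneqq\cN-z\cD$. Let $0\leq u\in X(\Omega)$, and let $u^\star$ be its symmetric decreasing rearrangement. If $v\geq|\{u>0\}|$, then $u^\star\in X(B(v))$ and
\begin{equation}\label{rearr}
\int u^\star=\int u,\qquad\cN(u^\star)\leq\cN(u),\qquad\cD(u^\star)\geq\cD(u).
\end{equation}
Moreover, $Q_z(u^\star)=Q_z(u)$ only if $u$ is a translate of $u^\star$. For $s>0$ this is the fractional P\'olya--Szeg\H o inequality \cite{AL} with the equality case in \cite[Theorem A.1]{FS}. For $s<0$ it is the strict Riesz rearrangement inequality \cite[Theorems 3.7 and 3.9]{LL}.

Next, let $f,g\in X(\Omega)$ be nonnegative with $fg=0$. Formula \eqref{kernel} gives
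\begin{equation}\label{interaction}
Q_z(f,g)=-\gamma_z\,\cI(f,g),\qquad\cI(f,g)\coloneqq\iint\frac{f(x)g(x')}{|x-x'|^{n+2s}}\dd x\dd x',
\end{equation}
where $\gamma_z=C_{n,s}$ if $s>0$ and $\gamma_z=zC_{n,s}$ if $s<0$. The integral $\cI(f,g)$ is positive unless $f=0$ or $g=0$.

\subsection{The spectrum of a ball}

By Lemma \ref{lem-compact}, there are numbers $0<\Lambda_1\leq\Lambda_2\leq\cdots\to\infty$ and an orthonormal basis $(\phi_k)$ of $L^2(B(1))$ such that $Q_{\Lambda_k}(\phi_k,\cdot)=0$ on $X(B(1))$. On $B(v)$ the eigenvalues are $\Lambda_kv^{-\theta}$, with eigenfunctions $\phi_{k,v}(x)=v^{-1/2}\phi_k(v^{-1/n}x)$. We set
$$\kappa_k\coloneqq\frac{\Lambda_k}{\Lambda_1},\qquad c_k\coloneqq\left(\int\phi_k\right)^2.$$
By Parseval's identity, $\sum_kc_k=1$. The next lemma is a special case of the inequalities in \cite{BP,RRS}; we include the short argument.

\begin{lemma}\label{lem-gap}
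One has $\kappa_2>2^\theta$. Moreover, $\phi_1$ can be chosen nonnegative, so that $c_1>0$.
\end{lemma}

\begin{proof}
Let $\varphi=\varphi_+-\varphi_-$ be a sign-changing eigenfunction on $B(1)$ with eigenvalue $z$. We may assume that $v\coloneqq|\{\varphi>0\}|\leq1/2$. By \eqref{interaction},
$$0=Q_z(\varphi,\varphi_+)=Q_z(\varphi_+)+\gamma_z\cI(\varphi_+,\varphi_-)>Q_z(\varphi_+)\geq Q_z(\varphi_+^\star).$$
Thus $z>\Lambda_1v^{-\theta}\geq2^\theta\Lambda_1$. In particular, we may take $\phi_1\geq0$. If $\kappa_2\leq2^\theta$, we may also take $\phi_2\geq0$, and orthogonality forces $\phi_1\phi_2=0$. Then \eqref{interaction} gives $Q_{\Lambda_1}(\phi_1,\phi_2)<0$, which contradicts the equation for $\phi_1$.
\end{proof}

\section{Reduction to two balls}\label{sec-3}

In view of \eqref{scaling}, we fix the spectral parameter and let the volume vary. From now on
$$Q\coloneqq Q_{\Lambda_1},\qquad\gamma\coloneqq\gamma_{\Lambda_1}.$$
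Thus $Q$ is nonnegative on $X(B(v))$ exactly when $v\leq1$.

\subsection{Nodal decomposition}

Let $|\Omega|=S$ and let $u\in X(\Omega)$ change sign. Choose $a,b>0$ with
\begin{equation}\label{ab}
a+b=S,\qquad a\geq|\{u>0\}|,\qquad b\geq|\{u<0\}|.
\end{equation}
Replacing $u$ by $-u$ if necessary, we always assume $a\leq b$. Put $m_\pm\coloneqq\int u_\pm>0$. Then $u_+^\star\in X(B(a))$ and $u_-^\star\in X(B(b))$ have integrals $m_+$ and $m_-$. By \eqref{interaction} and \eqref{rearr},
\begin{equation}\label{nodal}
Q(u)\geq Q(u_+^\star)+Q(u_-^\star)+2\gamma\,\cI(u_+,u_-).
\end{equation}

\subsection{Minimization on a ball with prescribed mean}

For $u\in X(B(v))$ we have $Q(u)=\sum_kq_k(v)\left(\int u\phi_{k,v}\right)^2$, where
$$q_k(v)=\Lambda_1(\kappa_kv^{-\theta}-1)\ \text{ if } s>0,\qquad q_k(v)=1-\frac{v^\theta}{\kappa_k}\ \text{ if } s<0.$$
Let $0<v\leq2$. By Lemma \ref{lem-gap}, $q_k(v)>0$ for $k\geq2$, while $q_1(v)$ has the sign of $1-v$. For $v\neq1$ define
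\begin{equation}\label{defT}
w_v\coloneqq\sum_k\frac{\int\phi_{k,v}}{q_k(v)}\,\phi_{k,v}\in X(B(v)),\qquad T(v)\coloneqq\int w_v=\sum_k\frac{c_kv}{q_k(v)}.
\end{equation}
Then $w_v\neq0$, and
\begin{equation}\label{wv}
Q(w_v,u)=\int u\quad\text{for all } u\in X(B(v)),\qquad Q(w_v)=T(v).
\end{equation}
The function $T$ is continuous on $(0,2]\setminus\{1\}$. It is positive and strictly increasing on $(0,1)$, and $T(v)\to-\infty$ as $v\searrow1$.

We call $v\in(0,2]$ \textit{admissible} if $v\leq1$ or $T(v)<0$. For admissible $v\neq1$ we put $y(v)\coloneqq1/T(v)$, and we complete the definitions by $y(1)\coloneqq0$ and $w_1\coloneqq\phi_1$.

\begin{proposition}\label{prop-ball}
If $v$ is admissible, then
$$Q(u)\geq y(v)\left(\int u\right)^2\quad\text{for all } u\in X(B(v)),$$
with equality exactly for the multiples of $w_v$.
\end{proposition}

\begin{proof}
For $v=1$ this follows from $q_1(1)=0<q_k(1)$, $k\geq2$. Otherwise write $u=tw_v+h$ with $t=y(v)\int u$. Then $\int h=0$, so $Q(w_v,h)=0$ by \eqref{wv}, and
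$$Q(u)=y(v)\left(\int u\right)^2+Q(h).$$
It remains to see that $Q(h)>0$ when $h\neq0$. This is clear for $v<1$. Let $v>1$ and suppose that $Q(h)\leq0$. Since $Q(w_v)=\int w_v<0$, the span of $w_v$ and $h$ is two-dimensional and $Q\leq0$ on it. This span contains a nonzero function orthogonal to $\phi_{1,v}$, and $Q$ is positive on such a function. This is a contradiction.
\end{proof}

Combining the proposition with \eqref{nodal}, we obtain the two-ball estimate: if $S\leq2$ and the number $b$ in \eqref{ab} is admissible, then
\begin{equation}\label{twoball}
Q(u)>y(a)m_+^2+y(b)m_-^2.
\end{equation}
Here $a$ is automatically admissible, since $a\leq S/2\leq1$.

\section{Superadditivity across the pole}\label{sec-4}

If $b\leq1$, both terms on the right of \eqref{twoball} are nonnegative. The difficulty is the case $a<1<b$, in which they have opposite signs.

\begin{proposition}\label{prop-super}
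Let $0<a<1<b$ and $S\coloneqq a+b\leq2$.
\begin{itemize}
\item[(i)] If $\theta\leq1$, then $T(a)+T(b)\leq T(S)$.
\item[(ii)] If $\theta>1$ and $T(S)\leq0$, then $T(a)+T(b)<0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Put $(\beta,\varepsilon)=(1/\Lambda_1,1)$ if $s>0$, and $(\beta,\varepsilon)=(1,0)$ if $s<0$. Since $\sum_k c_k=1$, formula \eqref{defT} reads
$$T(v)=\beta v\left(\sum_k\frac{c_k}{1-v^\theta/\kappa_k}-\varepsilon\right).$$
We separate a simple pole from the first term. With the function $\chi$ of Lemma \ref{lem-A1},
\begin{equation}\label{pole}
\frac{T(v)}{\beta}=\frac{c_1}{\theta}\,\frac{v}{1-v}+v\,\Xi(v),\qquad\Xi(v)\coloneqq c_1\chi(v)+\sum_{k\geq2}\frac{c_k}{1-v^\theta/\kappa_k}-\varepsilon.
\end{equation}
By Lemmas \ref{lem-A1} and \ref{lem-gap}, $\Xi$ is nondecreasing on the whole interval $(0,2]$. Hence
$$a\,\Xi(a)+b\,\Xi(b)\leq S\,\Xi(S).$$
For the pole term, a direct computation gives
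$$\frac a{1-a}+\frac b{1-b}-\frac S{1-S}=\frac{ab\,(S-2)}{(1-a)(b-1)(S-1)}\leq0.$$
Inserting these two inequalities in \eqref{pole} proves (i).

(ii) Here $s>0$, because $\theta<1$ for negative $s$. Thus
$$\Lambda_1T(v)=v^{1+\theta}\left(\frac{c_1}{1-v^\theta}+\rho(v)\right),\qquad\rho(v)\coloneqq\sum_{k\geq2}\frac{c_k}{\kappa_k-v^\theta}.$$
The function $\rho$ is nondecreasing on $(0,2]$, and $T(S)\leq0$ means that $\rho(S)\leq c_1/(S^\theta-1)$. Therefore
$$\Lambda_1T(v)\leq\frac{c_1}{S^\theta-1}\cdot\frac{v^{1+\theta}(S^\theta-v^\theta)}{1-v^\theta}\quad\text{for } v\in\{a,b\}.$$
The sum of the two right-hand sides is negative by Lemma \ref{lem-A2}.
\end{proof}

We now show that every volume in $(0,2]$ is admissible.

\begin{proposition}\label{prop-sign}
One has $T<0$ on $(1,2]$. Moreover,
\begin{equation}\label{ysum}
y(a)+y(2-a)>0\quad\text{for every } a\in(0,1).
\end{equation}
\end{proposition}

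\begin{proof}
Suppose that the first assertion fails. Since $T$ is continuous on $(1,2]$ and negative near $1$, it has a smallest zero $S\in(1,2]$, and all volumes less than $S$ are admissible. By \eqref{defT} and \eqref{wv}, the nonzero function $w_S$ satisfies
$$\int w_S=Q(w_S)=0.$$
In particular, it changes sign. We apply \eqref{twoball} to $\pm w_S$ on $\Omega=B(S)$, which is allowed because $b<S$. Since $m_+=m_-$, we get
\begin{equation}\label{contra}
y(a)+y(b)<0.
\end{equation}
This is impossible if $b\leq1$. If $b>1$, then $a<1$ and $T(a)>0>T(b)$. Proposition \ref{prop-super} and $T(S)=0$ give $T(a)+T(b)\leq0$. Hence
\begin{equation}\label{quot}
y(a)+y(b)=\frac{T(a)+T(b)}{T(a)T(b)}
\end{equation}
is nonnegative, contrary to \eqref{contra}. This proves the first assertion.

Now let $a\in(0,1)$ and $b=2-a$. As $T(2)<0$, Proposition \ref{prop-super} gives $T(a)+T(b)<0$ for every value of $\theta$. Formula \eqref{quot} then yields \eqref{ysum}.
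\end{proof}

\section{Twisted eigenvalues: proof of Theorem \ref{th-twisted}}\label{sec-5}

By \eqref{scaling} we may assume that $|\Omega|=2$, so that $2^\theta\lambda_s(\Omega^\star)=\Lambda_1$. Let $u$ be a minimizer for $\lambda_s^T(\Omega)$ with $\cD(u)=1$. It changes sign, and $m_+=m_-$. By \eqref{twoball} and Proposition \ref{prop-sign},
$$\lambda_s^T(\Omega)-\Lambda_1=Q(u)>m_+^2\big(y(a)+y(2-a)\big)\geq0,$$
where $0<a\leq 1$. This is \eqref{main}.

For optimality, fix a unit vector $e$ and let $\Omega_L=B(1)\cup(B(1)+Le)$ with $L$ large. The function $u_L=\phi_1-\phi_1(\cdot-Le)$ belongs to $X(\Omega_L)$ and has mean zero. Since $Q(\phi_1)=0$ and $n+2s>0$, formulas \eqref{kernel} and \eqref{interaction} show that, as $L\to\infty$,
$$Q(u_L)=2\gamma\,\cI\big(\phi_1,\phi_1(\cdot-Le)\big)=\big(2\gamma c_1+o(1)\big)L^{-n-2s},\qquad\cD(u_L)=2\cD(\phi_1)+o(1).$$
Consequently,
\begin{equation}\label{upper}
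0<\lambda_s^T(\Omega_L)-\Lambda_1\leq\left(\frac{\gamma c_1}{\cD(\phi_1)}+o(1)\right)L^{-n-2s},
\end{equation}
and the right-hand side tends to zero. \hfill$\square$

\section{Saturation: proof of Theorem \ref{th-saturation}}\label{sec-6}

In this section $2s\leq n$, which is equivalent to $\theta\leq1$.

\subsection{A sharp inequality for functions of arbitrary sign}

The inequality of Proposition \ref{prop-ball} extends, with the same constant, to all sets of the same volume.

\begin{proposition}\label{prop-signed}
Let $|\Omega|=S\leq2$. Then
\begin{equation}\label{signed}
Q(u)\geq y(S)\left(\int u\right)^2\quad\text{for all } u\in X(\Omega).
\end{equation}
If equality holds for some $u\neq0$, then $u$ does not change sign and $\Omega$ is a ball up to a null set.
\end{proposition}

\begin{proof}
We first note that $y$ is strictly decreasing on $(0,2]$. Indeed, it is positive and strictly decreasing on $(0,1)$, zero at $1$, and negative on $(1,2]$. For $1<v<v'\leq2$, Proposition \ref{prop-super}(i) gives
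$$T(v)<T(v'-v)+T(v)\leq T(v')<0,$$
so that $y(v)>y(v')$.

Suppose that $u\neq0$ has one sign, say $u\geq0$, and let $v=|\{u>0\}|\leq S$. By \eqref{rearr} and Proposition \ref{prop-ball},
$$Q(u)\geq Q(u^\star)\geq y(v)\left(\int u\right)^2\geq y(S)\left(\int u\right)^2.$$
If equality holds, then $v=S$ and $u$ is a translate of $u^\star$. Hence $\Omega$ coincides with the ball $\{u>0\}$ up to a null set.

Now suppose that $u$ changes sign. In view of the strict inequality \eqref{twoball}, it is enough to prove that
\begin{equation}\label{need}
y(a)m_+^2+y(b)m_-^2\geq y(S)(m_+-m_-)^2.
\end{equation}
If $b\leq1$, then $y(a)$ and $y(b)$ are at least $\max\{y(S),0\}$, and \eqref{need} follows from $m_+m_->0$. If $b>1$, then $T(a)>0>T(b)$ and $T(a)+T(b)\leq T(S)<0$, by Propositions \ref{prop-super} and \ref{prop-sign}. Therefore
$$\frac{m_+^2}{T(a)}+\frac{m_-^2}{T(b)}-\frac{(m_+-m_-)^2}{T(a)+T(b)}=\frac{\big(T(b)m_++T(a)m_-\big)^2}{T(a)T(b)\big(T(a)+T(b)\big)}\geq0.$$
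Since $1/(T(a)+T(b))\geq1/T(S)$, this proves \eqref{need}.
\end{proof}

\subsection{The critical weight}

We define
\begin{equation}\label{threshold}
\alpha_{n,s}\coloneqq-\frac{2^{1+2s_+/n}}{T(2)}>0.
\end{equation}
The quantity $\alpha|\Omega|^{1+2s_+/n}$ is invariant under the scaling \eqref{scaling}. We may therefore assume that $|\Omega|=2$, in which case the critical weight is $\alpha_*=-y(2)$. Proposition \ref{prop-ball} says exactly that
\begin{equation}\label{critical}
\lambda_s(B(2),\alpha_*)=\Lambda_1=2^\theta\lambda_s(B(2)).
\end{equation}
This is the last assertion of the theorem.

\textit{Small weights.} Let $0\leq\alpha\leq\alpha_*$ and $z=\lambda_s(B(2),\alpha)$. By \eqref{critical} and monotonicity in $\alpha$, we have $z\leq\Lambda_1$. Apply \eqref{scaling} with $t=(z/\Lambda_1)^{1/\theta}\leq1$. This produces a set $\Omega'$ of volume $S=2t\leq2$ and a weight $\alpha'$ such that $\lambda_s(B(S),\alpha')=\Lambda_1$. Testing with $w_S$ gives
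$$0\leq Q(w_S)+\alpha'\left(\int w_S\right)^2=\big(y(S)+\alpha'\big)\left(\int w_S\right)^2.$$
As $\int w_S\neq0$, we conclude that $y(S)+\alpha'\geq0$. By Proposition \ref{prop-signed}, every $u\in X(\Omega')$ then satisfies
$$Q(u)+\alpha'\left(\int u\right)^2\geq\big(y(S)+\alpha'\big)\left(\int u\right)^2\geq0.$$
Hence $\lambda_s(\Omega',\alpha')\geq\Lambda_1$, that is, $\lambda_s(\Omega,\alpha)\geq z$. If equality holds, a minimizer on $\Omega'$ gives equality in \eqref{signed}, so $\Omega$ is a ball up to a null set. Conversely, $X(\Omega)$ is unaffected by null sets, so every such set gives equality. This proves (i).

\textit{Large weights.} Let $\alpha>\alpha_*$, and let $u$ be a minimizer for $\lambda_s(\Omega,\alpha)$. By Proposition \ref{prop-signed},
$$Q(u)+\alpha\left(\int u\right)^2\geq(\alpha-\alpha_*)\left(\int u\right)^2\geq0.$$
The first inequality is strict if $u$ changes sign, and the second is strict if it does not. Thus $\lambda_s(\Omega,\alpha)>\Lambda_1$. Finally, $\lambda_s(\Omega_L,\alpha)\leq\lambda_s^T(\Omega_L)\to\Lambda_1$ by \eqref{upper}. This proves (ii). \hfill$\square$

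\begin{remark}\label{rem-one}\rm
For $n=1$ and $1/2<s<1$, the only missing ingredient is Proposition \ref{prop-super}(i). The term-by-term proof fails there, since $\chi$ is decreasing when $\theta>1$. The inequality also degenerates at the endpoint $s=1$, where
$$T(v)=\frac1{\pi^2}\left(\frac2\pi\tan\frac{\pi v}2-v\right)$$
and hence $T(a)+T(2-a)=T(2)$ for every $a\in(0,1)$. We leave this case of Theorem \ref{th-saturation} open.
\end{remark}

\section{Sets of bounded diameter: proof of Theorem \ref{th-diameter}}\label{sec-7}

By scaling, we may take $V=2$. We have $\cD(\phi_1)=1$ if $s>0$, and $\cD(\phi_1)=1/\Lambda_1$ if $s<0$. The assertion is therefore
\begin{equation}\label{limit}
\lim_{d\to\infty}d^{\,n+2s}\big(\ell(d)-\Lambda_1\big)=\frac{\gamma c_1}{\cD(\phi_1)}.
\end{equation}
The upper bound follows from \eqref{upper} with $L=d-{\rm diam}\,B(1)$.

For the lower bound, let $d_j\to\infty$. Choose sets $\Omega_j$ of volume $2$ and diameter at most $d_j$ such that
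$$\lambda_s^T(\Omega_j)\leq\ell(d_j)+d_j^{-n-2s-1}.$$
Let $u_j$ be minimizers on $\Omega_j$ with $\cD(u_j)=1$, and let $a_j\leq b_j$ be as in \eqref{ab}. Write
$$f_j=(u_j)_+^\star,\qquad g_j=(u_j)_-^\star,\qquad m_j=\int f_j=\int g_j.$$
By Propositions \ref{prop-ball} and \ref{prop-sign}, $Q(f_j)+Q(g_j)\geq0$. The diameter bound and \eqref{nodal} give
\begin{equation}\label{lower}
\lambda_s^T(\Omega_j)-\Lambda_1=Q(u_j)\geq Q(f_j)+Q(g_j)+2\gamma\,m_j^2\,d_j^{-n-2s}.
\end{equation}
It thus suffices to prove that
\begin{equation}\label{mass}
\liminf_{j\to\infty}m_j^2\geq\frac{c_1}{2\cD(\phi_1)}.
\end{equation}

The left-hand side of \eqref{lower} tends to zero by the upper bound. Hence $Q(f_j)+Q(g_j)\to0$. Moreover, \eqref{kernel} and \eqref{rearr} imply
$$\cN(f_j)+\cN(g_j)\leq\cN(u_j)=\lambda_s^T(\Omega_j),\qquad\cD(f_j)+\cD(g_j)\geq\cD(u_j)=1.$$
Pass to a subsequence that realizes the lower limit in \eqref{mass}, and along which $a_j\to a\in[0,1]$, $f_j\rightharpoonup f$ and $g_j\rightharpoonup g$ in $X(B(2))$. The limits are nonnegative and vanish a.e.\ outside $B(a)$ and $B(2-a)$, respectively. By Lemma \ref{lem-compact} and the weak lower semicontinuity of $\cN$,
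$$\int f=\int g=m\coloneqq\lim_{j\to\infty} m_j,\qquad\cD(f)+\cD(g)\geq1,\qquad Q(f)+Q(g)\leq0.$$
The functions $f$ and $g$ are not both zero, so $m>0$ and therefore $a>0$. Proposition \ref{prop-ball} gives
$$0\geq Q(f)+Q(g)\geq m^2\big(y(a)+y(2-a)\big).$$
By \eqref{ysum}, this forces $a=1$. Then $Q(f)=Q(g)=0$, and since the integrals agree, $f=g=t\phi_1$ for some $t>0$. Consequently $2t^2\cD(\phi_1)\geq1$ and $m^2=t^2c_1$. This proves \eqref{mass}, and with it \eqref{limit}. \hfill$\square$

\appendix
\section{Elementary inequalities}\label{sec-A}

\begin{lemma}\label{lem-A1}
If $0<\theta\leq1$, the function
$$\chi(v)\coloneqq\frac1{1-v^\theta}-\frac1{\theta(1-v)}$$
extends continuously to $v=1$ and is nondecreasing on $(0,\infty)$.
\end{lemma}

\begin{proof}
Both terms have a simple pole at $v=1$ with residue $-1/\theta$, so the singularity is removable. For $v=e^{2t}$ with $t\neq0$,
$$v\chi'(v)=\frac{\theta v^\theta}{(1-v^\theta)^2}-\frac v{\theta(1-v)^2}=\frac1{4\theta}\left(\frac{\theta^2}{\sinh^2(\theta t)}-\frac1{\sinh^2t}\right).$$
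This is nonnegative, since the convexity of $\sinh$ on $[0,\infty)$ gives $\sinh(\theta|t|)\leq\theta\sinh|t|$.
\end{proof}

\begin{lemma}\label{lem-A2}
If $\theta\geq1$, $0<a<1<b$ and $S=a+b\leq2$, then
$$\frac{a^{1+\theta}(S^\theta-a^\theta)}{1-a^\theta}<\frac{b^{1+\theta}(S^\theta-b^\theta)}{b^\theta-1}.$$
\end{lemma}

\begin{proof}
Since $S-a=b$ and $S-b=a$, the convexity of $v\mapsto v^\theta$ gives
$$\frac{S^\theta-a^\theta}{b}\leq\frac{S^\theta-b^\theta}{a},\qquad b^\theta-1\leq\theta b^{\theta-1}(b-1),\qquad1-a^\theta\geq\theta a^{\theta-1}(1-a).$$
Also $b-1\leq1-a$. The left-hand side of the claimed inequality, divided by the right-hand side, is therefore at most
$$\left(\frac ab\right)^{1+\theta}\cdot\frac ba\cdot\left(\frac ba\right)^{\theta-1}=\frac ab<1.\qedhere$$
\end{proof}

\end{document}
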